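\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Prompt responses and mode conversion in a multichannel wave cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signal that two transducers record from an open cavity is an electromagnetic background plus one element of the scattering matrix. For a single lossless channel it follows a displaced Poisson's kernel. We obtain its exact distribution for a chaotic cavity with any number of channels, any excited and detected combinations of modes, and an arbitrary optical matrix. Prompt conversion between modes is thus included, together with losses. Without reciprocity, the density is the Laplacian of an elementary expression in one root of a polynomial. With reciprocity it is a threefold integral, whatever the number of channels. A compact form is found when both transducers select the same mode.
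\end{abstract}

\maketitle

Poisson's kernel gives the statistics of the scattering matrix of a cavity in terms of its average, the optical matrix, which contains the prompt response~\cite{MPS,Brouwer}. It has been tested with microwaves~\cite{Kuhl} and with elastic waves~\cite{APP,Optical}. The elastic experiments show a second prompt response, because the detector picks up the field of the exciter. Mart\'inez-Arg\"uello \emph{et al.}~\cite{Source} found that this background shifts the circle on which a one-channel signal moves, and they derived the distributions of its modulus and phase. An elastic waveguide, however, carries torsional, compressional and bending waves at once. A generic junction converts one into another without delay, and the material absorbs. The signal then fills a disk, and the one-channel theory does not apply.

Several exact results go beyond one lossless channel. The distribution of a reflection amplitude is known at any absorption~\cite{SSF,FSS}, and that of the transmitted power is known without reciprocity~\cite{RFW,Safonova}. The characteristic function of an off-diagonal element is known as a twofold integral without reciprocity and as a fourfold one with it~\cite{Kumar13,Kumar17}. Recent work treats symplectic symmetry and the Ericson limit~\cite{Gluth,Kohnes}. In these results the optical matrix is diagonal in the basis of the measured channels, which excludes prompt conversion. One can always transform the direct processes away~\cite{EW,GoparMello}, but the signal then depends on many correlated elements, whose separate distributions do not determine it. To our knowledge, the non-diagonal problem has been treated exactly only in special cases, such as two channels~\cite{BarangerMello} or a direct path coupled to the cavity through a single state~\cite{Savin}.

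In this Letter the distribution of the complex signal is obtained with no restriction on the number of channels, the optical matrix or the transducers. The result is Eq.~(\ref{eq:general}) for a reciprocal cavity, and Eqs.~(\ref{eq:laplace}) and (\ref{eq:phi2}) for a non-reciprocal one. Equation~(\ref{eq:phi1}) is a shorter form for a reciprocal cavity in which the same mode is excited and detected, as in Ref.~\cite{Source}. These formulas give the density itself, so no characteristic function has to be inverted. The joint distribution of all the outgoing amplitudes, Eq.~(\ref{eq:column}), is found along the way.

The cavity is coupled to $N$ channels, some of which may be fictitious ones that describe losses~\cite{BB}. The exciter launches a combination $u$ of incoming modes and the detector responds to a combination $v$ of outgoing modes; both are unit vectors in $\mathbb{C}^N$. The measured signal is
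\begin{equation}
S=\sqrt{R}\,\mathrm{e}^{\mathrm{i}\theta}=Z+\sqrt{R_0}\,z,
\qquad z=v^\dagger\mathcal{S}u,
\end{equation}
where the background $Z$ and the gain $\sqrt{R_0}$ are constant in the frequency window considered. The $N\times N$ scattering matrix $\mathcal{S}$ is unitary. It is symmetric if the cavity is reciprocal ($\beta=1$) and otherwise unrestricted ($\beta=2$).

The statistical hypothesis is the usual one for a chaotic cavity~\cite{MPS,Brouwer}. Relative to Dyson's circular ensemble, $\mathcal{S}$ has the density
\begin{equation}
\label{eq:kernel}
\frac{(\det T)^n}{|\det(1-A^\dagger\mathcal{S})|^{2n}},
\qquad n=1+\frac{\beta}{2}(N-1).
\end{equation}
The optical matrix $A=\langle\mathcal{S}\rangle$ is any matrix of norm less than one, symmetric if $\beta=1$. We write $T=1-A^\dagger A$ and $T'=1-AA^\dagger$. Equivalently~\cite{Brouwer,GoparMello},
\begin{equation}
\label{eq:map}
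\mathcal{S}=A+\sqrt{T'}\,U(1+A^\dagger U)^{-1}\sqrt{T},
\end{equation}
with $U$ in the circular ensemble. The total prompt response is $S_{\rm opt}=Z+\sqrt{R_0}\,v^\dagger Au$. If $P(z)$ is the density of $z$ per unit area, the marginal distributions of the measured quantities are
\begin{equation}
\label{eq:marginals}
p(R)=\frac{1}{2R_0}\int_0^{2\pi}P(z)\,d\theta,\qquad
q(\theta)=\frac{1}{2R_0}\int_0^\infty P(z)\,dR,
\end{equation}
with $z=(\sqrt{R}\,\mathrm{e}^{\mathrm{i}\theta}-Z)/\sqrt{R_0}$. The problem is therefore to find $P(z)$, which vanishes for $|z|>1$.

The whole outgoing wave $b=\mathcal{S}u$ is considered first, for $N\geq2$. Let $k=2/\beta$ and define the $N\times k$ matrices
\begin{equation}
\label{eq:EF}
E=u,\quad F=b\quad(\beta=2);\qquad
E=(u,b^*),\quad F=(b,u^*)\quad(\beta=1);\qquad
C=E-A^\dagger F.
\end{equation}
In both cases $\mathcal{S}E=F$. In the circular ensemble with $\beta=2$, $b$ is uniform on the unit sphere. For $\beta=1$ its component $u^Tb$ has a density proportional to $(1-|u^Tb|^2)^{(N-3)/2}$~\cite{PereyraMello}, and the rest of $b$ is isotropic. A uniform vector would have the exponent $N-2$. Since $1-|u^Tb|^2=\det E^\dagger E$ for $\beta=1$, the normalized density relative to the uniform one is, for either $\beta$,
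\begin{equation}
\label{eq:ideal}
\mathcal{P}_0(b)=k^{-1}(\det E^\dagger E)^{1-n}.
\end{equation}
This has to be multiplied by the average of the kernel (\ref{eq:kernel}) at fixed $b$.

To compute that average, multiply $E$ and $F$ on the right by $(E^\dagger E)^{-1/2}$ for the moment. Complete them to unitary matrices $(E,B)$ and $(F,B')$, with $B'=B^*$ if $\beta=1$. Then $\mathcal{S}=FE^\dagger+B'U'B^\dagger$. For any unitary $W$ with $WE=E$, the map $\mathcal{S}\to\mathcal{S}W$ ($\beta=2$) or $\mathcal{S}\to W^T\mathcal{S}W$ ($\beta=1$) preserves both $b$ and the circular ensemble. Hence $U'$ is to be averaged over the circular ensemble of size $m=N-k$. A Schur complement of $\mathcal{S}-A$ gives
\begin{equation}
\label{eq:schur}
|\det(1-A^\dagger\mathcal{S})|=|\det C^\dagger E|\,|\det(1-X^\dagger U')|,
\qquad
X=B'^\dagger AB+B'^\dagger AE\,(C^\dagger E)^{-1}F^\dagger AB.
\end{equation}
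For $\beta=1$ the matrix $X$ is symmetric, because $U'-X$ is a Schur complement of a symmetric matrix.

The matrix $T_X=1-X^\dagger X$ can be described without the auxiliary bases. Let $a=Ey'+By$ satisfy $C^\dagger a=0$, which fixes $y'$ in terms of $y$. Then $Aa=Fy'+B'Xy$, so that
\begin{equation}
y^\dagger T_Xy=a^\dagger Ta,\qquad
y^\dagger(1-sT_X)y=a^\dagger(1-sT-EE^\dagger)a.
\end{equation}
In particular, $X$ has norm less than one. A Hermitian form $Y$ restricted to $C^\dagger a=0$ has, in the coordinates $y$, the determinant $(-1)^k\det\left(\begin{smallmatrix}Y&C\\C^\dagger&0\end{smallmatrix}\right)/|\det C^\dagger E|^2$; this is seen by taking $C^\dagger a$ and $y$ as coordinates. Therefore, for $0\leq s<1$,
\begin{equation}
\label{eq:dets}
\det T_X=\frac{\det T\,\det H}{|\det C^\dagger E|^2},\qquad
\det(1-sT_X)=(-1)^k\,\frac{\det(1-sT)\det Q}{|\det C^\dagger E|^2},
\end{equation}
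where
\begin{equation}
\label{eq:HQ}
H=C^\dagger T^{-1}C,\qquad
Q=\begin{pmatrix}E^\dagger(G-1)E&E^\dagger GC\\ C^\dagger GE&C^\dagger GC\end{pmatrix},
\qquad G=(1-sT)^{-1}.
\end{equation}
The sizes of $H$ and $Q$ are $k$ and $2k$ for every $N$.

The exponent of Poisson's kernel of size $m$ is $n-1$. Also, Eq.~(\ref{eq:map}) implies $\det(1-A^\dagger\mathcal{S})=\det T/\det(1+A^\dagger U)$. Using both facts with $X$ in place of $A$, we get
\begin{equation}
\label{eq:euler}
\big\langle|\det(1-X^\dagger U')|^{-2n}\big\rangle
=\frac{\big\langle|\det(1+X^\dagger U')|^2\big\rangle}{(\det T_X)^{n+1}}.
\end{equation}
This is a case of Euler's transformation for the matrix hypergeometric functions that describe non-ideal leads~\cite{JVK}. By the invariance of the ensemble, $X$ can be taken diagonal. The determinant is then a sum over principal minors of $U'$, which are uncorrelated because of the invariance under diagonal phases. The $j$th coefficient of the characteristic polynomial of $U'$ has mean square $1$ for $\beta=2$ and $1+j(m-j)/(m+1)$ for $\beta=1$~\cite{Haake}. Dividing by $\binom{m}{j}$, a principal minor of size $j$ has mean square $\int_0^1\omega(s)s^j(1-s)^{m-j}ds$, where
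\begin{equation}
\omega(s)=N\quad(\beta=2),\qquad \omega(s)=N(N+1)\,s(1-s)\quad(\beta=1).
\end{equation}
The numerator in Eq.~(\ref{eq:euler}) is thus $\int_0^1\omega(s)\det(1-sT_X)\,ds$.

When Eqs.~(\ref{eq:schur})--(\ref{eq:euler}) are combined, the powers of $|\det C^\dagger E|$ cancel. Returning to the unnormalized $E$ and $F$ of Eq.~(\ref{eq:EF}) produces a factor $(\det E^\dagger E)^{n-1}$, which cancels the one in Eq.~(\ref{eq:ideal}). The density of the outgoing wave, relative to the uniform distribution on the sphere, is therefore
\begin{equation}
\label{eq:column}
\mathcal{P}(b)=\frac{(-1)^k}{k}\int_0^1ds\,\omega(s)\,
\frac{\det(1-sT)}{\det T}\,\frac{\det Q}{(\det H)^{n+1}}.
\end{equation}

To obtain $P(z)$ for a reciprocal cavity, Eq.~(\ref{eq:column}) is integrated over the undetected amplitudes. Fix $|z|<1$ and introduce a complex scale $\eta$ by replacing, in Eqs.~(\ref{eq:EF}) and (\ref{eq:HQ}),
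\begin{equation}
u\to\eta u,\qquad b\to\eta zv+y,\qquad v^\dagger y=0.
\end{equation}
Let $\xi\in\mathbb{R}^{2N}$ collect the real and imaginary parts of $\eta$ and of the components of $y$ in an orthonormal basis. Every entry of $H$ and $Q$ is now a quadratic form in $\xi$. The identities $AT^{-1}=T'^{-1}A$ and $T'=T^*$ give
\begin{equation}
J\equiv H_{22}-H_{11}=|y|^2-(1-|z|^2)|\eta|^2.
\end{equation}
The uniform measure on the sphere is $(N-1)!\,\pi^{-N}\delta(|b|^2-1)\,d^{2N}b$, so that
\begin{equation}
\label{eq:slice}
P(z)=\frac{(N+1)!}{2\pi^N}\int_0^1ds\,s(1-s)\frac{\det(1-sT)}{\det T}\,I,
\qquad
I=\int d^{2N-2}y\,\frac{\delta(J)\det Q}{(\det H)^{(N+3)/2}}\bigg|_{\eta=1}.
\end{equation}

The integral $I$ can be made Gaussian. Put $h=(H_{11}+H_{22})/2$, so that $\det H=h^2-|H_{12}|^2$ when $J=0$. A Lorentz boost on the unit hyperboloid shows that, in this case,
\begin{equation}
\label{eq:boost}
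\int_1^\infty d\alpha\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
\mathrm{e}^{-\alpha h-\sqrt{\alpha^2-1}\,\mathrm{Re}(\mathrm{e}^{\mathrm{i}\varphi}H_{12})}
=\frac{\mathrm{e}^{-\sqrt{\det H}}}{\sqrt{\det H}}.
\end{equation}
It follows that
\begin{equation}
\label{eq:gauss}
\int_1^\infty d\alpha\int d^{2N}\xi\;\delta(J)\det Q\;
\mathrm{e}^{-\alpha h-\sqrt{\alpha^2-1}\,\mathrm{Re}H_{12}}=\pi\,(N+1)!\,I.
\end{equation}
Indeed, the change $y\to\eta y$ extracts a factor $|\eta|^2$ from $h$ and $J$, $\eta^{*2}$ from $H_{12}$, $|\eta|^8$ from $\det Q$ and $|\eta|^{2N-2}$ from the volume element. The phase of $\eta$ supplies the average over $\varphi$ in Eq.~(\ref{eq:boost}). With $w=|\eta|^2$ and $\lambda=\sqrt{\det H}$ at $\eta=1$, what remains is $\pi\lambda^{-1}\int_0^\infty w^{N+1}\mathrm{e}^{-w\lambda}dw=\pi(N+1)!\,\lambda^{-N-3}$. The integrals may be interchanged, since $\det Q\geq0$ on $J=0$ by Eq.~(\ref{eq:dets}).

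Now write $\delta(J)=\int\mathrm{e}^{-\mathrm{i}\mu J}d\mu/2\pi$, and define the symmetric $2N\times2N$ matrices $M$ and $K_{ij}$ by
\begin{equation}
\xi^TM\xi=\alpha h+\sqrt{\alpha^2-1}\,\mathrm{Re}H_{12}+\mathrm{i}\mu J,
\qquad \xi^TK_{ij}\xi=Q_{ij}.
\end{equation}
The real part of $M$ is positive definite, because $h\geq|H_{12}|$ and $C$ vanishes only at $\xi=0$. The Gaussian integral gives
\begin{equation}
\label{eq:general}
P(z)=\frac{1}{4\pi^2}\int_0^1ds\,s(1-s)\frac{\det(1-sT)}{\det T}
\int_1^\infty d\alpha\int_{-\infty}^\infty d\mu\,\frac{\mathcal{W}}{\sqrt{\det M}}
\qquad(\beta=1),
\end{equation}
where the square root is continued from its positive value at $\mu=0$. Here $\mathcal{W}$ is the Gaussian mean of $\det Q$. By Wick's theorem it is a finite sum over pairs of permutations of four objects,
\begin{equation}
\mathcal{W}=\sum_{\pi_1,\pi_2}\mathrm{sgn}(\pi_1)
\prod_{\text{cycles }\ell\text{ of }\pi_2}\frac12\,
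\mathrm{tr}\prod_{i\in\ell}M^{-1}K_{i,\pi_1(i)},
\end{equation}
with the last product ordered along the cycle. The form $J$ is non-degenerate, so the integrand decays as $|\mu|^{-N-4}$, which justifies the Fourier inversion. It is a polynomial in $s$, so that one of the three integrations is elementary. Equation~(\ref{eq:general}) holds for all $A$, $u$ and $v$.

A shorter answer exists for $\beta=2$ with any $u$ and $v$, and for $\beta=1$ with $v=u^*$. From now on these cases are considered, with $N\geq1$. We use the logarithmic potential, as is done for eigenvalues of non-Hermitian matrices in Refs.~\cite{FK,Wei}:
\begin{equation}
P(z)=\frac{1}{4\pi}\nabla^2\big\langle\ln|z-v^\dagger\mathcal{S}u|^2\big\rangle.
\end{equation}
Let $\zeta=z-v^\dagger Au=(S-S_{\rm opt})/\sqrt{R_0}$. By Eq.~(\ref{eq:map}),
\begin{equation}
z-v^\dagger\mathcal{S}u=\zeta\,\frac{\det(1+\Lambda U)}{\det(1+A^\dagger U)},
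\qquad
\Lambda=A^\dagger-\frac{\sqrt{T}\,uv^\dagger\sqrt{T'}}{\zeta}.
\end{equation}
The logarithm of the denominator averages to zero over the overall phase of $U$. Hence, in the sense of distributions,
\begin{equation}
\label{eq:laplace}
P(z)=\frac{1}{4\pi}\nabla^2\left[\ln|\zeta|^2+\Phi(z)\right],
\qquad \Phi=\big\langle\ln|\det(1+\Lambda U)|^2\big\rangle.
\end{equation}
For $\beta=1$ and $v=u^*$ the matrix $\Lambda$ is symmetric. In both cases, then, the invariance of the ensemble allows $\Lambda$ to be replaced by the diagonal matrix $\kappa$ of its singular values $\kappa_1\geq\dots\geq\kappa_N$. Put $\tau_c=1-\kappa_c^2$. Since $\Lambda-A^\dagger$ has rank one, $\kappa_2\leq\|A\|<1$, and only $\tau_1$ can be negative.

The $\tau_c$ are encoded in the polynomial
\begin{equation}
D(x)=|\zeta|^2\prod_c(1+x\tau_c)
=|\zeta|^2\det\begin{pmatrix}1&\Lambda\\x\Lambda^\dagger&1+x\end{pmatrix}.
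\end{equation}
With $g=(1+xT)^{-1}$ and $g'=(1+xT')^{-1}$, one has
\begin{equation}
\begin{pmatrix}1&A^\dagger\\xA&1+x\end{pmatrix}^{-1}
=\begin{pmatrix}(1+x)g&-A^\dagger g'\\-xAg&g'\end{pmatrix}.
\end{equation}
Replacing $A^\dagger$ by $\Lambda$ is a perturbation of rank two. Its $2\times2$ determinant, simplified with $xTg=1-g$, gives for real $x$
\begin{equation}
\label{eq:D}
D(x)=\det(1+xT)\left[\,|z-v^\dagger Agu|^2
-x(1+x)\,(u^\dagger Tgu)(v^\dagger T'g'v)\right].
\end{equation}
The bracket tends to $|z|^2-1$ as $x\to\infty$. Thus $\tau_1<0$ exactly when $|z|<1$, and then $D$ has a single positive zero, $\sigma=-1/\tau_1$. Geometrically, the equations $D(x)=0$ with $x>0$ describe nested circles in the Argand plane of $S$. They grow from the point $S_{\rm opt}$ to the circle $|S-Z|^2=R_0$ of Ref.~\cite{Source}, and $\sigma$ labels the one that passes through $S$.

To evaluate $\Phi$, let $\kappa'$ be $\kappa$ with its first entry set to zero. Then
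\begin{equation}
\label{eq:split}
\det(1+\kappa U)=\det(1+\kappa'U)\,(1+\kappa_1z_1),
\qquad z_1=[U(1+\kappa'U)^{-1}]_{11}.
\end{equation}
By Eq.~(\ref{eq:map}), $z_1$ is the reflection amplitude in an ideal channel of an auxiliary cavity, whose optical matrix $\kappa'$ is \emph{diagonal}. Multiplying the first row and column of $U$ by a phase rotates $z_1$ and leaves the first factor unchanged. Jensen's formula then gives
\begin{equation}
\label{eq:jensen}
\Phi=\big\langle\ln_+[(1-\tau_1)r]\big\rangle,\qquad r=|z_1|^2,
\end{equation}
where $\ln_+=\max(\ln,0)$. In particular, $\Phi=0$ for $|z|\geq1$.

This average follows from a known two-point function by analytic continuation, an idea taken from Ref.~\cite{SSF}. For $A=\kappa$ with all $\kappa_c<1$, and $c\neq c'$,
\begin{equation}
\label{eq:vwz}
\langle\mathcal{S}_{cc}\mathcal{S}_{c'c'}^*\rangle-\kappa_c\kappa_{c'}
=\kappa_c\kappa_{c'}\tau_c\tau_{c'}\int d\nu_\beta\,
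\frac{\partial^2\Pi_\beta}{\partial\tau_c\,\partial\tau_{c'}},
\end{equation}
where $0<s<1$, the variables $x,x_1,x_2$ are positive, and
\begin{align}
d\nu_2&=\frac{ds\,dx}{(s+x)^2},&
\Pi_2&=\prod_c\frac{1-s\tau_c}{1+x\tau_c},\\
d\nu_1&=\frac{s(1-s)|x_1-x_2|\,ds\,dx_1dx_2}{2\prod_{i=1}^2\sqrt{x_i(1+x_i)}\,(s+x_i)^2},&
\Pi_1&=\prod_c\frac{1-s\tau_c}{\sqrt{(1+x_1\tau_c)(1+x_2\tau_c)}}.
\end{align}
This is the result of Ref.~\cite{VWZ} for $\beta=1$, and Eqs.~(14), (17) and (18) of Ref.~\cite{FSS} for $\beta=2$.\footnote{Both were derived by supersymmetry for large Gaussian Hamiltonians, whose scattering matrix follows Eq.~(\ref{eq:kernel})~\cite{Brouwer}. Equations~(\ref{eq:column}) and (\ref{eq:general}) do not rely on them.}

Keep all $|\kappa_c|<1$ for the moment, allow them to be complex, and let $L=\mathrm{tr}\ln(1+\kappa U)$. The average $\langle|L|^2\rangle$ depends only on the numbers $\tau_c=1-|\kappa_c|^2$. At real $\kappa$, Eq.~(\ref{eq:map}) gives $\partial L/\partial\kappa_c=(\mathcal{S}_{cc}-\kappa_c)/\tau_c$. Differentiating with respect to $\kappa_c$ and $\kappa_{c'}^*$, we see that the integral in Eq.~(\ref{eq:vwz}) equals $\partial^2\langle|L|^2\rangle/\partial\tau_c\partial\tau_{c'}$. On the other hand, Eq.~(\ref{eq:split}) shows that $\langle|L|^2\rangle$ equals $\langle\mathrm{Li}_2[(1-\tau_1)r]\rangle$ plus a term independent of $\tau_1$, where $\mathrm{Li}_2$ is the dilogarithm. We claim that
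\begin{equation}
\label{eq:dilog}
\big\langle\mathrm{Li}_2[(1-\tau_1)r]\big\rangle
=\int d\nu_\beta\left(\Pi_\beta-\Pi_\beta|_{\tau_1=1}\right).
\end{equation}
The integral converges absolutely, since the bracket is bounded and vanishes linearly at the origin. Both sides vanish at $\tau_1=1$ and have the same mixed derivatives in $\tau_1$ and $\tau_c$, so their difference does not depend on $\tau_2,\dots,\tau_N$. Let these tend to zero. Their factors drop out of $\Pi_\beta$, and $r\to1$ because unitarity gives $1-\langle r\rangle\leq\sum_{c\geq2}\tau_c$. The difference is thus also independent of $N$. Finally, set $\tau_2=\dots=\tau_N=1$ and let $N\to\infty$. The left side vanishes because $\langle r\rangle=1/n$, and the right side vanishes by dominated convergence. This proves Eq.~(\ref{eq:dilog}).

Both sides are analytic in $\tau_1$ off the negative real axis. At $\tau_1=-1/\sigma-\mathrm{i}0$ the imaginary part of the left side is $\pi\Phi$, by Eq.~(\ref{eq:jensen}) and $\mathrm{Im}\,\mathrm{Li}_2(t+\mathrm{i}0)=\pi\ln_+t$. For $\beta=2$, that of the right side comes from the pole at $x=\sigma$. For $|z|<1$ the result is
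\begin{align}
\label{eq:phi2}
\Phi&=-\frac{1}{D'(\sigma)}\int_0^1\frac{D(-s)}{(s+\sigma)^2}\,ds\\
&=\ln\frac{1+\sigma}{\sigma}
-\sum_{j=2}^N\frac{(-1)^jD^{(j)}(\sigma)}{j!\,D'(\sigma)}\,
\frac{(1+\sigma)^{j-1}-\sigma^{j-1}}{j-1}
\qquad(\beta=2),\nonumber
\end{align}
where the second line follows by expanding $D$ about $\sigma$. For $\beta=1$ the imaginary part comes from the two equivalent regions in which exactly one of $x_1,x_2$ exceeds $\sigma$:
\begin{equation}
\label{eq:phi1}
\Phi=\frac{2}{\pi}\int_{x_1<\sigma<x_2}d\nu_1\,
\frac{D(-s)}{\sqrt{-D(x_1)D(x_2)}}
\qquad(\beta=1,\ v=u^*).
\end{equation}
In both formulas the cavity and the transducers enter only through the explicit polynomial (\ref{eq:D}).

Uniform absorption of strength $\gamma$ is obtained by adding $N_a\to\infty$ channels of transmission $\gamma/N_a$~\cite{BB}, with no prompt coupling to the others and no overlap with $u$ or $v$. This multiplies $D(x)$ by $(1+\gamma x/N_a)^{N_a}$ and leaves $\sigma$ unchanged. The positive integrands of $\Phi$ acquire factors between zero and one, so dominated convergence applies, also in Eq.~(\ref{eq:laplace}). The integrals in Eqs.~(\ref{eq:phi2}) and (\ref{eq:phi1}) therefore hold at any absorption after the replacement
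\begin{equation}
D(x)\to\mathrm{e}^{\gamma x}D(x).
\end{equation}

The known limits provide checks. For $N=1$, $u=v=1$ and no absorption, $r=1$. The bracket in Eq.~(\ref{eq:laplace}) is then $\ln|1-A^*z|^2$ inside the unit circle and $\ln|z-A|^2$ outside. The jump of its radial derivative gives
\begin{equation}
P(z)=\frac{1}{2\pi}\,\frac{R_0-|S_{\rm opt}-Z|^2}{|S-S_{\rm opt}|^2}\,\delta(|z|-1),
\end{equation}
which is the displaced kernel of Ref.~\cite{Source}. For one ideal channel with absorption, $D(x)\propto\mathrm{e}^{\gamma x}(\sigma-x)$. Then $\pi\Phi$ from Eq.~(\ref{eq:phi1}) becomes the time-reversal invariant case of Eq.~(10) of Ref.~\cite{SSF}, under the change $\lambda_0=1-2s$, $\lambda_1\lambda_2\mp[(\lambda_1^2-1)(\lambda_2^2-1)]^{1/2}=1+2x_{1,2}$. For a diagonal $A$ and transmission between two different channels, $v^\dagger Agu=0$ and the circles are concentric. For $\beta=2$ this is the situation of Refs.~\cite{RFW,Safonova}, where a root like $\sigma$ already appears.

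In conclusion, the displaced Poisson's kernel was extended from one lossless channel to any number of channels, with losses and with arbitrary prompt conversion between them. The distributions of the measured modulus and phase follow from Eq.~(\ref{eq:marginals}). The results are exact for a cavity that obeys Eq.~(\ref{eq:kernel}) and a background that is constant over the window analyzed; no comparison with data has been made here. For a reciprocal cavity with unrelated exciter and detector, losses are covered by any finite number of extra channels. In the other cases the limit of uniform absorption was taken as well, and the whole distribution is fixed by the single function $D(x)$.

\end{document}
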